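\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pone}{\mathbb{P}^{1}}
\newcommand{\sh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extensions of $\pone$ and the Vandermonde determinant]
{Hilbert schemes of extensions of $\pone$ and the Vandermonde determinant}
\author{Claude}
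\date{Autonomous unpublished manuscript}

\begin{abstract}
Tziolas bounded the multiplicity of $\pone$ in its infinitesimal extensions by
computing the Hilbert scheme of the trivial extension by a vector bundle. We
give a short proof of that computation. One division by the Vandermonde
determinant identifies the dual of each graded piece of the local ring with a
space of skew tensors. Every value of the Hilbert function is therefore a
single binomial coefficient, in all ranks and characteristics. This also
corrects some assertions of the original statement in higher rank. The upper
and lower bounds are read off from the same equations.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In an enumerative problem, an isolated rational curve $C$ may have to be
counted more than once. One measure of its contribution is its multiplicity,
the length of the local ring of the Hilbert scheme at $[C]$. Tziolas~\cite{Tz}
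studied this number by viewing the infinitesimal neighborhoods of $C$ as
abstract extensions of $\pone$. Passing to the trivial extension cannot lower
the multiplicity, so the main point is to compute the trivial case. This is
\cite[Theorem 2.3]{Tz}. For the bundle $\bigoplus_{a=1}^{r}\sh_{\pone}(-d_a)$
it concerns the ring
\[
D=k[z_{a,i}]\big/\big(\text{coefficients of all } z_a(t)z_b(t)\big),
\qquad z_a(t)=\sum_{i=0}^{d_a}z_{a,i}t^i .
\]
The proof in \cite{Tz} is written out only for $r=1$. It uses Buchberger's
criterion, a family of cubic syzygies and an induction on the degree.

Such rings have also been studied for other reasons. For $r=1$ and
characteristic zero, Ait El Manssour and Sattelberger~\cite{AS} obtain the
length from a Gr\"obner basis of Zobnin. Bai, Gorsky and Kivinen~\cite{BGK}
treat the related jet schemes by syzygies and recursions. When the $z_a$ are
power series, Ait El Manssour and Pogudin~\cite{AP} show that the dual of the
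ring is spanned by Wronskians, using the primality of ideals of Hankel minors.

The closest earlier work, and the simplest route to the theorem that I know
of, is the functional model of Feigin and Stoyanovsky \cite[\S2.3]{FS}; see
also \cite[\S1]{FJMMT}. It too is stated for power series. One splits the dual
space by multidegree $(n_1,\dots,n_r)$ and realizes each piece by polynomials
in $r$ groups of variables. These polynomials vanish once on the diagonals
between groups and, if $\ch k\neq2$, twice on the diagonals within a group. To
get the theorem one would remove these factors, count the partially symmetric
quotients of bounded degree, and sum over all multidegrees.

The proof given here starts from the same duality, but divides only once by
each diagonal. The quotient is then an arbitrary skew tensor. For
$\ch k\neq2$ this gives directly
\[
\dim_k D_n=\binom{h_n}{n},\qquad h_n=\sum_{a=1}^r\max(d_a-n+2,\,0).
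\]
There is no second order vanishing to prove, no decomposition by multidegree,
and no sum to evaluate. The characteristic enters only when the skew tensors
are counted. For $r=1$ the saving over the functional model is small, and the
real gain is that higher rank takes no further work.

Describing linear forms by polynomials that vanish on diagonals is the idea of
Feigin and Stoyanovsky. Merging several series into one has precedents in the
vector valued functions of \cite[\S1]{FS} and the mixed current of
\cite{FJMMT}. That the Vandermonde determinant exchanges symmetric and skew
polynomials is classical. No result of the papers cited is used in the proofs.

Three assertions of \cite[Theorem 2.3]{Tz} are false as printed in higher
rank: the formula for $\length D/\m^4$, and the criteria for $\m^3=0$ and
$\m^4=0$, where $\m$ is the maximal ideal. We prove all its other assertions
as stated, and replace these three by exact statements which agree with them
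for $r=1$. All references to \cite{Tz} are to the arXiv version, which I have
not compared with the journal version.

In section 1 we write down the equations of the Hilbert scheme. In section 2
we compare an extension with the trivial one and prove the main result,
Theorem~\ref{main}. Section 3 derives the lower bound of \cite{Tz} from the
same equations. Section 4 gives examples showing that the corrections are
necessary.

\section{Structure of the equations}

Let $Z$ be a projective scheme over a field $k$. By an \emph{extension} of $Z$
we mean the relative spectrum $X$ of an $\sh_Z$-algebra $\sh_Z\oplus\I$, where
$\I$ is a coherent nilpotent ideal. It is the \emph{trivial} extension by $\I$
if $\I^2=0$. We write $\ell(X)$ for the length, possibly infinite, of
$\sh_{\Hilb(X),[Z]}$.

\begin{example}\label{triple}
Let $X\subset\mathbb{P}^2$ be the triple line $x^3=0$. Projection from
$(1:0:0)$ makes it an extension of $\pone$ with
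$\I=\sh_{\pone}(-1)\oplus\sh_{\pone}(-2)$, locally spanned by $x$ and $x^2$.
A section of the projection sends $x$ and $x^2$ to polynomials $\alpha(t)$ and
$\beta(t)$, of degrees at most $1$ and $2$, subject to
\[
\alpha^2-\beta=0,\qquad \alpha\beta=0,\qquad \beta^2=0 .
\]
These reduce to $\alpha^3=0$, which defines a scheme of length $6$ if
$\ch k\neq3$. For the trivial extension by $\I$, the only change in the
displayed equations is that the linear term disappears.
\end{example}

The general case has the same shape. Put $V=\Hom_Z(\I,\sh_Z)$ and
$S=\Sym V^*$, and let $\phi\colon\I\to\sh_Z\otimes_kS$ be the universal linear
map. The bilinear map
\begin{equation}\label{general}
(x,y)\longmapsto \phi(x)\phi(y)-\phi(xy)
\end{equation}
is an element of $\Hom_Z(\I\otimes\I,\sh_Z)\otimes_kS$. Let $J_X\subset S$ be
the ideal generated by its coefficients in a basis of the first factor.

\begin{lemma}\label{equations}
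The completion of $\sh_{\Hilb(X),[Z]}$ is isomorphic to the completion of
$S/J_X$ at the origin.
\end{lemma}

\begin{proof}
Let $R$ be an Artin local $k$-algebra with residue field $k$. Let
$Z'\subset X\times\Spec R$ be flat over $R$, with closed fiber $Z$. The map
$\sh_Z\otimes R\to\sh_{Z'}$ is an isomorphism modulo the nilpotent ideal
$\m_R$, so it is surjective. By flatness its kernel vanishes modulo $\m_R$,
and is therefore zero. Hence $Z'$ is the image of a unique section of
$X\times\Spec R\to Z\times\Spec R$ lifting the given one. Conversely, the
image of any such section is a flat deformation of $Z$.

These sections are the $\sh_Z$-algebra maps $\sh_Z\oplus\I\to\sh_Z\otimes R$
taking $\I$ into $\sh_Z\otimes\m_R$, that is, the elements of $V\otimes\m_R$
at which \eqref{general} vanishes. So the two complete local rings
pro-represent the same functor.
\end{proof}

Now let $X$ be the trivial extension of $\pone$ by $\mathcal{A}\oplus\E$,
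where $\mathcal{A}$ is an ample vector bundle or zero, and
$\E=\bigoplus_{a=1}^r\sh_{\pone}(-d_a)$ with all $d_a\geq0$. There is no
nonzero map $\mathcal{A}\to\sh_{\pone}$. In an affine coordinate $t$, a map
$\sh_{\pone}(-d_a)\to\sh_{\pone}$ is a polynomial of degree at most $d_a$.
Thus, as in \cite{Tz}, $\phi$ is given by the polynomials
$z_a(t)=\sum_{i=0}^{d_a}z_{a,i}t^i$, and
\begin{equation}\label{trivial}
S=k[z_{a,i}],\qquad
J_X=\big(\text{coefficients of } z_a(t)z_b(t),\ 1\leq a,b\leq r\big).
\end{equation}

\section{Upper bound}

We first reduce the upper bound to trivial extensions. Part (1) below is
\cite[Theorem 2.1]{Tz}, and the deformation in its proof is Tziolas's. Part (2)
gives the bound of \cite[Corollary 2.2]{Tz} for successive extensions of $Z$.
Neither is needed for the main theorem.

\begin{proposition}\label{compare}
Let $X$ be an extension of $Z$ with ideal $\I$.
\begin{enumerate}
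\item Let $\F\subset\I$ be an ideal with $\F^2=0$ which is a direct summand of
$\I$ as an $\sh_Z$-module. Let $Y\subset X$ be the subscheme it defines, and
$W$ the trivial extension of $Y$ by $\F$. Then $X$ deforms to $W$, and
$\ell(X)\leq\ell(W)$.
\item If $W$ is the trivial extension of $Z$ by the module $\I$, then
$\ell(X)\leq\ell(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\sh_X=\sh_Y\oplus\F$, with product
\[
(x,m)(x',m')=(xx',\,xm'+x'm+f(x,x')).
\]
Commutativity and associativity are linear conditions on $f$, so replacing $f$
by $cf$ gives a flat family over the $c$-line. The fiber at $0$ is $W$. The
map $(x,m)\mapsto(x,cm)$ identifies every other fiber with $X$.

Grade $S$ by the degree in the coordinates of $\phi|_{\F}$. The generators of
$J_X$ and $J_W$ differ only by the term $\phi(f(x,x'))$, which has degree $1$
and is added to generators of degree $0$. So each nonzero generator of $J_W$
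is the lowest form of an element of $J_X$. If $\mathfrak n$ is the ideal of
the origin, it follows that
$\dim S/(J_X+\mathfrak n^N)\leq\dim S/(J_W+\mathfrak n^N)$ for all $N$.
Now apply Lemma~\ref{equations}.

(2) Use the ordinary grading of $S$. By \eqref{general}, each nonzero generator
of $J_W$ is the highest form of an element of $J_X$. Hence
$\ell(X)\leq\dim S/J_X\leq\dim S/J_W$. The last number is $\ell(W)$, because
$J_W$ is homogeneous.
\end{proof}

It remains to compute the trivial case. We take $\binom{h}{n}=0$ when $h<n$.

\begin{theorem}\label{main}
Let $X$ be the trivial extension of $\pone$ by $\mathcal{A}\oplus\E$, where
$\mathcal{A}$ is ample or zero and $\E=\bigoplus_{a=1}^r\sh_{\pone}(-d_a)$
with all $d_a\geq0$. Let $D=\sh_{\Hilb(X),[\pone]}$, with maximal ideal $\m$,
and put
\[
h_n=h^0\big(\pone,\E^{\vee}(1-n)\big)=\sum_{a=1}^r\max(d_a-n+2,\,0).
\]
Then $D$ is Artinian, and for every $n\geq1$
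\[
\dim_k\m^n/\m^{n+1}=
\begin{cases}
\dbinom{h_n}{n}&\text{if }\ch k\neq2,\\[3ex]
\dbinom{h_n+n-1}{n}&\text{if }\ch k=2 .
\end{cases}
\]
\end{theorem}

Before proving it, we put it in the form of \cite[Theorem 2.3]{Tz}.

\begin{corollary}\label{cor}
Keep the notation of the theorem.
\begin{enumerate}
\item Suppose that $\ch k\neq2$.
\begin{enumerate}
\item If $\E=\sh_{\pone}(-d)$, then
\[
\ell(X)=\sum_{i\geq-2}\binom{d-i}{2+i}.
\]
\item For every $\E$,
\[
\length D/\m^3=1+(r-\deg\E)+\binom{-\deg\E}{2}.
\]
Moreover $\m^3=0$ if and only if $h_3\leq2$. For $r=1$ this means $d_1\leq3$.
\item If $r_0$ of the $d_a$ are zero, then
\[
\length D/\m^4=\length D/\m^3+\binom{-\deg\E-r+r_0}{3}.
\]
Moreover $\m^4=0$ if and only if $h_4\leq3$. For $r=1$ this means $d_1\leq5$.
\end{enumerate}
\item If $\ch k=2$ and $\E=\sh_{\pone}(-d)$, then
\[
D\cong k[z_0,\dots,z_d]/(z_0^2,\dots,z_d^2),\qquad \ell(X)=2^{d+1}.
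\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), sum over $n=i+2$. For (b) and (c), note that $h_1=r-\deg\E$,
$h_2=-\deg\E$ and $h_3=-\deg\E-r+r_0$. By Nakayama's lemma, $\m^n=0$ exactly
when $h_n<n$. In (2) we have $(\sum z_it^i)^2=\sum z_i^2t^{2i}$, so
\eqref{trivial} and Lemma~\ref{equations} give the stated ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ and $J=J_X$ be as in \eqref{trivial}. Since $J$ is homogeneous,
Lemma~\ref{equations} gives $\m^n/\m^{n+1}\cong S_n/J_n$. Put
\[
z(t,u)=\sum_{a=1}^r z_a(t)u^a ,
\]
so that $J$ is generated by the coefficients of $z(t,u)z(t,v)$. Let $P_e$ be
the span of the monomials $t^iu^a$ with $1\leq a\leq r$ and
$0\leq i\leq d_a-e$. Regard $P_e^{\otimes n}$ as a space of polynomials in
$t_1,u_1,\dots,t_n,u_n$, with the symmetric group permuting the pairs
$(t_j,u_j)$. Let $\Delta=\prod_{i<j}(t_j-t_i)$.

\medskip\noindent
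\textbf{Claim.} \emph{The dual of $S_n/J_n$ is isomorphic to the space of
$G\in P_{n-1}^{\otimes n}$ such that $\sigma G=\sgn(\sigma)G$ for every
permutation $\sigma$.}
\medskip

To a linear form $\lambda$ on $S_n$ attach the polynomial
\[
F=\lambda\big(z(t_1,u_1)\cdots z(t_n,u_n)\big),
\]
where $\lambda$ is applied to each coefficient. The coefficient of
$\prod_j t_j^{i_j}u_j^{a_j}$ in $F$ is $\lambda(\prod_j z_{a_j,i_j})$. So
$\lambda\mapsto F$ identifies $S_n^*$ with the symmetric elements of
$P_0^{\otimes n}$.

If $n\geq2$, set $t_2=t_1$ in $z(t_1,u_1)\cdots z(t_n,u_n)$. The coefficients
of the result are the generators of $J$ times the monomials of degree $n-2$,
and these span $J_n$. Thus $\lambda(J_n)=0$ if and only if $t_2-t_1$ divides
$F$. By symmetry and unique factorization, this holds if and only if
$F=\Delta G$ for a polynomial $G$. The same is true for $n=1$, where $J_1=0$
and $\Delta=1$.

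Now $\Delta$ does not involve the $u_j$, and has degree $n-1$ in each $t_j$.
Multiplication by $\Delta$ therefore raises the $t_j$-degree of each nonzero
coefficient of $u_1^{a_1}\cdots u_n^{a_n}$ by exactly $n-1$. Hence
$\Delta G\in P_0^{\otimes n}$ if and only if $G\in P_{n-1}^{\otimes n}$. Since
$\sigma\Delta=\sgn(\sigma)\Delta$, the product $\Delta G$ is symmetric if and
only if $\sigma G=\sgn(\sigma)G$ for all $\sigma$. This proves the claim.

Finally, $\dim P_{n-1}=h_n$. If $\ch k\neq2$, the tensors in the claim are the
alternating ones, which form a space of dimension $\binom{h_n}{n}$. If
$\ch k=2$, they are the symmetric ones, which form a space of dimension
$\binom{h_n+n-1}{n}$. Both numbers vanish for large $n$, so $D$ is Artinian.
\end{proof}

\section{Lower bound}

Counting the equations of lowest weight gives the lower bound of
\cite[Proposition 3.6]{Tz}, with an additional term $\binom d2$.

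\begin{proposition}
Let $d>0$, and let $\E$ be a sum of $r$ line bundles of degree at most $0$ on
$\pone$. Let $X$ be given by two square zero extensions of
$\sh_{\pone}$-algebras
\begin{gather*}
0\to\sh_{\pone}(-d)\to\sh_{X_1}\to\sh_{\pone}\to0,\\
0\to\E\to\sh_X\to\sh_{X_1}\to0,
\end{gather*}
both split as sequences of $\sh_{\pone}$-modules, where $\sh_{X_1}$ acts on
$\E$ through $\sh_{\pone}$. Then
\[
\ell(X)\geq r-\deg\E+d+2+\binom d2 .
\]
\end{proposition}

\begin{proof}
We have $\I=\sh_{\pone}(-d)\oplus\E$ and $\I\E=0$, and the product on $\I$ is
given by a map $\mu\colon\sh_{\pone}(-2d)\to\E$. Write $\phi=(\alpha,\beta)$.
By \eqref{general}, $J_X$ is generated by the coefficients of
\[
\alpha^2-\beta\circ\mu,\qquad\alpha\otimes\beta,\qquad\beta\otimes\beta .
\]
Give weight $1$ to the $d+1$ coordinates of $\alpha$, and weight $2$ to the
$r-\deg\E$ coordinates of $\beta$. The three groups of generators are then
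homogeneous of weights $2$, $3$ and $4$, so $\ell(X)=\dim S/J_X$. The first
group has $2d+1$ members. The part of $S/J_X$ of weight at most $2$ therefore
has dimension at least
\[
1+(d+1)+\binom{d+2}{2}+(r-\deg\E)-(2d+1),
\]
which is the stated bound.
\end{proof}

The triple line of Example~\ref{triple} attains this bound when $\ch k\neq3$.

\section{Examples}

Assume that $\ch k\neq2$. The following two examples show, independently of
Theorem~\ref{main}, that Corollary~\ref{cor} has to differ from the printed
statement.

\begin{example}
The formula for $\length D/\m^4$ in \cite[Theorem 2.3]{Tz} has no $r_0$, and
has the further term
\[
-(r-1)(r^2-2r-9r\deg\E-18\deg\E).
\]
For $\E=\sh_{\pone}(-1)^{\oplus2}$ this term is $-72$, and the formula gives
the impossible length $-66$. Theorem~\ref{main} gives $1+4+1=6$, and gives
$1+4+3=8$ in characteristic $2$. Both values agree with the direct calculation
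in \cite[Example 1.1(a)]{Tz}.
\end{example}

\begin{example}
Let $\E=\sh_{\pone}(1-r)^{\oplus r}$ with $r\geq2$. Define a nonzero linear
form $\lambda$ on $S_r$ by
\[
\lambda\big(z_1(t_1)\cdots z_r(t_r)\big)=\prod_{i<j}(t_j-t_i),
\]
and by $\lambda=0$ on monomials in which a first index is repeated. The space
$J_r$ is spanned by the coefficients of the products
$z_{a_1}(t_1)\cdots z_{a_r}(t_r)$ with $t_1=t_2$. The form $\lambda$ kills
these: by the displayed formula if the $a_j$ are distinct, and by definition
otherwise. Hence $\m^r\neq0$.

Taking $r=3$ shows that the conditions $d_a\leq3$ do not force $\m^3=0$. Taking
$r=4$ shows that the conditions $d_a\leq5$ do not force $\m^4=0$. For
$\E=\sh_{\pone}(-2)^{\oplus r}$, Theorem~\ref{main} gives
\[
\ell(X)=1+3r+\binom{2r}{2}+\binom r3 ,
\]
so the last term should be added to the formula in
\cite[Corollary 2.4(2)]{Tz}.
\end{example}

\end{document}
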